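\documentclass{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mmf}{\mathrm{mmf}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The sparse family $e_0 g^k$]
{A short proof of the existence of the sparse $\C$-motivic family $e_0 g^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Isaksen, Kong, Li, Ruan, and Zhu proved that the element $e_0 g^k$ in the cohomology of $\C$-motivic $\cA(2)$ lifts uniquely to the cohomology of the $\C$-motivic Steenrod algebra when $k+1$ is a power of $2$. We give a short proof by classical homological algebra. One Adem relation replaces the $h_1$-local computations and the motivic modular forms spectrum on which their argument depends.
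\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proof of a theorem of Isaksen, Kong, Li, Ruan, and Zhu \cite[Proposition 2.7 and Theorem 2.10]{IKLRZa} about the cohomology $H^{***}\cA$ of the $\C$-motivic Steenrod algebra. The theorem concerns the degrees
\[
k(20,4,12) + (17,4,10),
\]
whose coordinates are stem, Adams filtration, and weight. For $k = 2^{n-3}-1$ with $n \geq 3$, it says that this degree contains exactly one non-zero element $x_n$, that no power of $h_1$ kills $x_n$, and that $x_n$ restricts to $e_0 g^k$ in the cohomology of the subalgebra $\cA(2)$. Thai \cite{Tha21} had conjectured that these lifts of $e_0 g^k$ exist, and had shown that there are none for other values of $k$. Theorem \ref{thm:main} below contains both results. It also shows that the entire group is zero for the other values of $k$.

The degrees $(s,f,w)$ in question have Chow degree $s+f-2w$ equal to $1$. In that Chow degree, $H^{***}\cA$ consists of the Ext groups of one module $M$ over the classical Steenrod algebra $A$, namely the module generated by the class $y$ in $H^1(\mathbb{RP}^\infty;\F_2)$. Restriction to $\cA(2)$ is induced by the surjection $A/A\Sq^2 \to M$.

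The element $x_n$ is detected by the map $\Sigma^{2^n-1}A/A\Sq^1 \to M$ that picks out $y^{2^n}$. Our main observation is that this map factors through $A/A\Sq^2$, because of the Adem relation
\[
\Sq^2 \Sq^{2^n-2} = \Sq^{2^n-1}\Sq^1.
\]
Consequently $x_n$ has a non-zero restriction to $\cA(2)$.

\subsection*{Definition of \texorpdfstring{$e_0 g^k$}{e0gk}}

The symbols $e_0$ and $g$ denote the non-zero elements of $H^{***}\cA(2)$ in degrees $(17,4,10)$ and $(20,4,12)$ \cite{Isa09}, and $e_0 g^k$ always denotes a product in that ring. We will see directly that each of these degrees contains only one non-zero element. Since $H^{***}\cA(2)$ is the Adams $E_2$-page of the motivic modular forms spectrum $\mmf$ \cite{GIKR}, the theorem decides which of the products $e_0 g^k$ lie in the algebraic Hurewicz image of $\mmf$. This interpretation plays no part in our proof.

\subsection*{Existence and uniqueness}

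In \cite{IKLRZa}, the element $x_n$ is constructed with the Burklund--Xu spectral sequence \cite{BX23}. That argument uses lists of the elements on two lines of the $E_1$-page, drawn partly from \cite{IKLRZb}, together with a family of differentials and a localized spectral sequence.

We use the same underlying filtration, and the same theorems of Adams \cite{Ada66}. However, we keep the bottom two cells of $M$ together as a Moore module. Every filtration quotient below $y^{2^n}$ then has vanishing Ext in the two relevant degrees, so there are no elements to list and no differentials to compute.

\subsection*{\texorpdfstring{$h_1$}{h1}-localization}

The larger saving is in the restriction to $\cA(2)$. The proof in \cite{IKLRZa} passes through the $h_1$-localizations of $H^{***}\cA$ and $H^{***}\cA(2)$, which were computed by Guillou and Isaksen \cite{GI15}. It then quotes the formula of \cite[Conjecture 5.5]{GI15} for the map between them. As explained in \cite{IKLRZa}, that formula was established by combining \cite{GI15} with work of Andrews and Miller \cite{AM17} and the construction of $\mmf$ \cite{GIKR}.

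Lemma \ref{lem:factor} replaces all of this. In fact, the formula becomes a consequence of the theorem; see Remark \ref{rem:local}.

\subsection*{Notation}

Script letters $\cA$ and $\cA(2)$ are $\C$-motivic. Roman letters $A$, $A(0)$, and $A(1)$ denote the classical mod $2$ Steenrod algebra and its subalgebras generated by $\Sq^1$ and by $\Sq^1, \Sq^2$. Modules are left modules of finite type. We abbreviate $\Ext_B^{f,t}(L,\F_2)$ to $\Ext_B^{f,t}(L)$, and call $f$ the filtration and $t-f$ the stem. This group is zero if $L$ is concentrated in degrees greater than $t-f$.

\section{Analysis of a module over the classical Steenrod algebra}

Let $M = Ay \subset H^*(\mathbb{RP}^\infty;\F_2)$, regraded so that $y$ has degree zero. It has a basis of elements $y_j = y^{2^j}$ of degree $2^j-1$, for $j \geq 0$. Let $N = A(1)y$, which has basis $y_0, y_1, y_2$. Restriction of algebras and modules gives a map
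\[
r \colon \Ext_A(M) \to \Ext_{A(1)}(N).
\]

Our first lemma is known. The Chow degree zero part goes back to Isaksen \cite{Isa19}, and the Chow degree one part is the starting point for the use of the Burklund--Xu spectral sequence in \cite{IKLRZb}. We include a proof.

\begin{lemma}
\label{lem:Chow}
In Chow degree zero, there are ring isomorphisms
\[
H^{s,f,w}\cA \cong \Ext_A^{f,w}(\F_2), \qquad
H^{s,f,w}\cA(2) \cong \Ext_{A(1)}^{f,w}(\F_2),
\]
which take $h_1$ to $h_0$. In Chow degree one, there are isomorphisms
\[
H^{s,f,w}\cA \cong \Ext_A^{f-1,w}(M), \qquad
H^{s,f,w}\cA(2) \cong \Ext_{A(1)}^{f-1,w}(N)
\]
of modules over these rings, under which restriction to $\cA(2)$ corresponds to $r$.
\end{lemma}

\begin{proof}
The dual of $\cA$ is $\F_2[\tau][\tau_0,\tau_1,\ldots,\xi_1,\xi_2,\ldots]/(\tau_j^2+\tau\xi_{j+1})$, with
\[
\Delta\xi_j = \sum_{i=0}^j \xi_{j-i}^{2^i}\otimes\xi_i, \qquad
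\Delta\tau_j = \tau_j\otimes 1 + \sum_{i=0}^j \xi_{j-i}^{2^i}\otimes\tau_i
\]
and $\xi_0 = 1$ \cite{Voe03}. Both $\xi_j$ and $\tau_j$ have weight $2^j-1$, and the Chow degrees of $\xi_j$, $\tau_j$, and $\tau$ are $0$, $1$, and $2$. Reduction modulo $\tau$ therefore does not change the cobar complex in Chow degrees zero and one. So we may work with the Hopf algebra $\Gamma = P \otimes \Lambda$, where $P = \F_2[\xi_1,\xi_2,\ldots]$ and $\Lambda$ is the exterior algebra on the $\tau_j$. Graded by weight, $P$ is the dual of $A$. This gives the statement for $\cA$ in Chow degree zero.

The left $\Gamma$-comodule $\Lambda$ is coinduced from $\F_2$ along the quotient map $\Gamma \to P$. By change of rings, $H^*(\Gamma;\Lambda) = H^*(P;\F_2)$, which lies in Chow degree zero. Hence the connecting homomorphism
\[
H^{f-1}(\Gamma;\Lambda/\F_2) \to H^f(\Gamma;\F_2)
\]
is an isomorphism in Chow degree one. It is linear over $H^*(\Gamma;\F_2)$.

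In Chow degree one, the cobar complex of $\Lambda/\F_2$ is the cobar complex of the $P$-comodule $Q = \F_2\{\tau_0,\tau_1,\ldots\}$. The assignment $\tau_j \mapsto \xi_j$ identifies $Q$ with a subcomodule of $P$. Milnor's formula $\theta y = \sum_j \langle\theta,\xi_j\rangle y^{2^j}$ for $\theta \in A$ \cite{Mil58} shows that the dual quotient of $A$ is $M$.

The dual of $\cA(2)$, modulo $\tau$, is the quotient
\[
\F_2[\xi_1,\xi_2]/(\xi_1^4,\xi_2^2) \otimes \Lambda(\tau_0,\tau_1,\tau_2)
\]
of $\Gamma$. The same argument applies to it, naturally in the quotient map. The first factor is the dual of $A(1)$, and the projection $Q \to \F_2\{\tau_0,\tau_1,\tau_2\}$ is dual to the inclusion $N \subset M$.
\end{proof}

Put $m = k+1$. The degree $k(20,4,12)+(17,4,10)$ equals $(20m-3,4m,12m-2)$, so we must study $r$ on $\Ext^{4m-1,12m-2}$. This group lies in stem $8m-1$.

We begin with the target of $r$. Stem $8k$ of $\Ext_{A(1)}(\F_2)$ has basis $h_0^i b^k$ for $i \geq 0$, where $b$ is the non-zero element of $\Ext_{A(1)}^{4,12}(\F_2)$ \cite[Theorem 3.1.25]{Rav86}. The next lemma is a standard computation, using part of the periodic resolution of $\F_2$ over $A(1)$.

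\begin{lemma}
\label{lem:A1}
The module $N$ is isomorphic to $A(1)/A(1)\Sq^2$. There is an element $e$ of $\Ext_{A(1)}^{3,10}(N)$ such that, for each $m \geq 1$, stem $8m-1$ of $\Ext_{A(1)}(N)$ has basis $h_0^i b^{m-1} e$ for $i \geq 0$.
\end{lemma}

\begin{proof}
Consider the sequence
\[
0 \to \Sigma^{10}\F_2 \to \Sigma^5 A(1)/A(1)\Sq^1 \xrightarrow{\cdot\Sq^3} \Sigma^2 A(1) \xrightarrow{\cdot\Sq^2} A(1) \xrightarrow{\cdot y_0} N \to 0.
\]
The ideal $A(1)\Sq^2$ has dimension $5$ and kills $y_0$, so it is the annihilator of $y_0$. The kernel of $\cdot\Sq^2$ then has dimension $3$, with basis $\Sq^3$, $\Sq^2\Sq^3$, $\Sq^3\Sq^3$. The module $A(1)/A(1)\Sq^1$ has basis $1$, $\Sq^2$, $\Sq^3$, $\Sq^2\Sq^3$, so the kernel of $\cdot\Sq^3$ is spanned by its top class. Thus the sequence is exact.

Let $e$ be the class of this extension. Multiplication by $e$, from $\Ext_{A(1)}^{f-3,t-10}(\F_2)$ to $\Ext_{A(1)}^{f,t}(N)$, is a composite of three connecting homomorphisms. From right to left, the three middle modules have Ext concentrated in stems $0$, $2$, and $5$. The three connecting homomorphisms are therefore isomorphisms when $t-f$ exceeds $0$, $1$, and $3$ respectively. In particular, multiplication by $e$ is an isomorphism from stem $8m-8$ to stem $8m-1$.
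\end{proof}

Under Lemma \ref{lem:Chow}, the elements $b$ and $e$ are the only non-zero elements of $H^{***}\cA(2)$ in degrees $(20,4,12)$ and $(17,4,10)$. Hence $b = g$ and $e = e_0$.

For the source of $r$, we use the vanishing and periodicity theorems of Adams. Define $T(f)$ by
\[
T(4j) = 12j, \quad T(4j+1) = 12j+2, \quad T(4j+2) = 12j+4, \quad T(4j+3) = 12j+7.
\]

\begin{prop}[{\cite[Theorems 2.1 and 5.4]{Ada66}}]
\label{prop:Adams}
Let $L$ be an $A$-module that is free over $A(0)$ and is zero in degrees less than $l$.
\begin{enumerate}
\item If $t < l + T(f)$, then $\Ext_A^{f,t}(L) = 0$.
\item If $f > 0$ and $t < l + \min\bigl(4f,\, 8+T(f-1)\bigr)$, then
\[
\Ext_A^{f,t}(L) \cong \Ext_A^{f+4,t+12}(L).
\]
\end{enumerate}
\end{prop}

Let $C$ be the Moore module, which has generators in degrees $0$ and $1$ joined by $\Sq^1$. Fix $m \geq 1$, and write
\[
E^f(L) = \Ext_A^{f,12m-2}(L).
\]

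\begin{lemma}
\label{lem:vanish}
Let $L$ be either $C$ or $\Sigma^d\F_2$, where $d \equiv 3 \pmod 4$ and $3 \leq d < 8m-1$. Then $E^{4m-1}(L)$ and $E^{4m}(L)$ are zero.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of $A/A\Sq^1 \to \F_2$. It begins in degree $2$. It is free over $A(0)$, because $\Sq^1$ pairs off its basis of admissible monomials. Since $\Ext_A(A/A\Sq^1) = \F_2[h_0]$ lies in stem zero and $d \leq 8m-5$, we have
\[
E^f(\Sigma^d\F_2) \cong E^{f-1}(\Sigma^d I)
\]
for $f = 4m-1$ and $f = 4m$. So every group in the statement appears in Table \ref{table:bounds}. Each bound in the table exceeds $12m-2$.

\begin{table}[ht]
\caption{Upper bounds on $t$ in Proposition \ref{prop:Adams}}
\label{table:bounds}
\begin{tabular}{lll}
\toprule
group & part & bound \\
\midrule
$E^{4m}(C)$ & (1) & $12m$ \\
$E^{4m-1}(\Sigma^d I)$, $d \geq 3$ & (1) & $12m+d-3$ \\
$E^{4m-2}(\Sigma^d I)$, $d \geq 7$ & (1) & $12m+d-6$ \\
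$E^{4m-1}(C)$ & (2) & $\min(16m-4,\,12m)$ \\
$E^{4m-2}(\Sigma^3 I)$ & (2) & $\min(16m-3,\,12m+3)$ \\
\bottomrule
\end{tabular}
\end{table}

The groups in the first three rows are therefore zero, and those in the last two rows are independent of $m$. For $m = 1$, the last two are $\Ext_A^{3,10}(C)$ and $\Ext_A^{3,7}(\F_2)$. Now stems $4$ and $6$ of $\Ext_A(\F_2)$ are zero in filtration $3$, while $\Ext_A^{3,10}(\F_2)$ is spanned by $h_0^2h_3$ \cite[Section 3.2]{Rav86}. Thus $\Ext_A^{3,7}(\F_2) = 0$, and the exact sequence
\[
\Ext_A^{2,9}(\F_2) \xrightarrow{h_0} \Ext_A^{3,10}(\F_2) \to \Ext_A^{3,10}(C) \to \Ext_A^{3,9}(\F_2)
\]
shows that $\Ext_A^{3,10}(C) = 0$.
\end{proof}

For $n \geq 3$, put $W_n = \Sigma^{2^n-1}A/A\Sq^1$. Since $\Sq^1 y_n = 0$, there is a map $W_n \to M$ that sends the generator to $y_n$. Let
\[
\rho_n \colon \Ext_A(M) \to \Ext_A(W_n)
\]
be the induced map. Its target is a single infinite $h_0$-tower in stem $2^n-1$, starting in filtration zero.

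\begin{prop}
\label{prop:group}
If $m$ is not a power of $2$, then $E^{4m-1}(M) = 0$. If $8m = 2^n$, then $\rho_n$ is an isomorphism from $E^{4m-1}(M)$ to $E^{4m-1}(W_n) = \F_2$.
\end{prop}

\begin{proof}
Let $M_j$ be the submodule of $M$ spanned by $y_j, y_{j+1}, \ldots$, and let $n$ be the least integer with $2^n \geq 8m$. The quotient $M/M_n$ is an iterated extension of $C$ and the modules $\Sigma^{2^j-1}\F_2$ for $2 \leq j < n$. By Lemma \ref{lem:vanish}, both $E^{4m-1}$ and $E^{4m}$ vanish on $M/M_n$. Hence
\[
E^{4m-1}(M) \to E^{4m-1}(M_n)
\]
is an isomorphism. If $2^n > 8m$, then $M_n$ begins above degree $8m-1$, so these groups are zero.

Suppose that $2^n = 8m$. Then $M_{n+1}$ begins above degree $8m$, so the first of the maps
\[
E^{4m-1}(M_n/M_{n+1}) \to E^{4m-1}(M_n) \to E^{4m-1}(W_n)
\]
is an isomorphism. The composite is also an isomorphism, because it is induced by a suspension of $A/A\Sq^1 \to \F_2$ and both groups are spanned by $h_0^{4m-1}$. Therefore the second map is an isomorphism.
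\end{proof}

The next lemma is the new step. Its ingredients are classical; in particular, conjugate Steenrod squares are a familiar source of $\Sq^1$-cycles in the cohomology of connective real $K$-theory (see, for example, \cite{Mah81}).

\begin{lemma}
\label{lem:factor}
For $n \geq 3$, the map $\rho_n$ factors through $r$.
\end{lemma}

\begin{proof}
Let $\chi$ be the conjugation of $A$, and put $\theta = \chi(\Sq^{2^n-1})$. The total square sends $\sum_j y^{2^j}$ to $y$, and its inverse is its conjugate. Therefore $\theta y_0 = y_n$.

Since $\binom{2^n-3}{2}$ is even, we have the Adem relation $\Sq^2\Sq^{2^n-2} = \Sq^{2^n-1}\Sq^1$. The anti-automorphism $\chi$ fixes $\Sq^1$ and $\Sq^2$, so
\[
\Sq^1\theta = \chi(\Sq^{2^n-2})\Sq^2 \in A\Sq^2.
\]
Thus the map $W_n \to M$ factors as
\[
W_n \xrightarrow{\cdot\theta} A/A\Sq^2 \xrightarrow{\cdot y_0} M.
\]
The middle module is $A \otimes_{A(1)} N$ by Lemma \ref{lem:A1}. Under change of rings, the second map induces $r$.
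\end{proof}

\begin{thm}
\label{thm:main}
Let $k \geq 0$, and consider $H^{***}\cA$ in degree $k(20,4,12)+(17,4,10)$.
\begin{enumerate}
\item If $k = 2^{n-3}-1$ with $n \geq 3$, then this group has exactly one non-zero element $x_n$. All of the products $h_1^i x_n$ are non-zero, and $x_n$ restricts to the non-zero element $e_0 g^k$ of $H^{***}\cA(2)$.
\item For all other $k$, this group is zero.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:Chow}, the group is $E^{4m-1}(M)$ with $m = k+1$. Proposition \ref{prop:group} gives part (2). In part (1), it shows that there is exactly one non-zero element $x_n$ and that $\rho_n(x_n) \neq 0$. Motivic $h_1$ acts as classical $h_0$, which is injective on $\Ext_A(W_n)$. So $h_1^i x_n \neq 0$ for all $i$.

Lemma \ref{lem:factor} implies that $r(x_n) \neq 0$. By Lemma \ref{lem:A1}, the only non-zero element in the degree of $r(x_n)$ is $b^{m-1}e = e_0 g^k$.
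\end{proof}

The same factorization recovers \cite[Proposition 2.11]{IKLRZa}.

\begin{prop}
Each $x_n$ is an indecomposable element of the ring $H^{***}\cA$.
\end{prop}

\begin{proof}
Let $8m = 2^n$. Chow degrees are non-negative and additive. So a decomposable element in the degree of $x_n$ is a sum of products $az$, where $a \in \Ext_A(\F_2)$ has positive filtration and $z \in \Ext_A(M)$ has filtration less than $4m-1$. If $z$ is not in stem $8m-1$, then $\rho_n(z) = 0$ for degree reasons. If $z$ is in that stem, then $r(z) = 0$ by Lemma \ref{lem:A1}, and again $\rho_n(z) = 0$ by Lemma \ref{lem:factor}. Thus $\rho_n$ kills every such product, but it does not kill $x_n$.
\end{proof}

\begin{remark}
Adams periodicity and the low-dimensional Ext groups are needed only for uniqueness and for part (2) of Theorem \ref{thm:main}. To lift $e_0 g^k$, it is enough that $E^{4m}(M/M_n) = 0$, and this follows from the vanishing theorem alone.
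\end{remark}

\begin{remark}
\label{rem:local}
Guillou and Isaksen \cite{GI15} proved that
\begin{align*}
H^{***}\cA[h_1^{-1}] &= \F_2[h_1^{\pm1}, v_1^4, v_2, v_3, \ldots], \\
H^{***}\cA(2)[h_1^{-1}] &= \F_2[h_1^{\pm1}, a_1, v_1^4, v_2].
\end{align*}
Here $v_1^4$ has degree $(8,4,4)$, $v_n$ has degree $(2^{n+1}-2,1,2^n-1)$, and $a_1$ has degree $(11,3,7)$. The only non-zero element of the first ring in the degree of $x_n$ is $h_1^{2^{n-1}-1}v_n$, so this is the localization of $x_n$, as in \cite[Proposition 2.8]{IKLRZa}.

Lemma \ref{lem:A1} shows that no power of $h_1$ kills $e_0 g^k$. By Theorem \ref{thm:main}, the image of $v_n$ in the second ring is therefore non-zero for $n \geq 3$. Degrees force it to be
\[
(h_1^{-3}a_1)^{2^{n-2}-1}v_2.
\]
This proves the formula of \cite[Conjecture 5.5]{GI15} without appeal to \cite{AM17} or to $\mmf$.
\end{remark}

\end{document}
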